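# Layers are not optimal for hitting 5-dimensional subcubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma_d$ be the least asymptotic density of a set of vertices of the hypercube that meets every $d$-dimensional subcube. Taking every $(d+1)$-st layer gives $\gamma_d\le 1/(d+1)$. Ellis, Ivan and Leader proved that this inequality is strict for $d\ge6$ and left $d=3,4,5$ open. We settle the case $d=5$ by proving $\gamma_5<0.158<1/6$, and we improve their bounds for $d=6$ and $d=7$. We also prove $\gamma_d\le(\frac{\ln2}{2}+o(1))\,d^2\,2^{-d}$.

## 1. Introduction

Identify the vertices of $Q_n$ with the subsets of $[n]$. A *$d$-cube* is a family $\{B\cup I: I\subseteq D\}$ with $B\cap D=\emptyset$ and $|D|=d$. We call $B$ its *bottom* and $D$ its set of *directions*. Let $g(n,d)$ be the least size of a family meeting every $d$-cube, and put
$$\gamma_d=\lim_{n\to\infty}g(n,d)/2^n .$$
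The limit exists by averaging, and $1-\gamma_d$ is the vertex Turán density of $Q_d$.

### Previous results

Every $(d+1)$-st layer gives $\gamma_d\le1/(d+1)$, and equality was a folklore conjecture (see [3]). Equality is trivial for $d=1$. For $d=2$ it was proved by Kostochka [8] and by Johnson and Entringer [7].

Ellis, Ivan and Leader disproved the conjecture for $d\ge8$ in [4], and for $d=6,7$ in [5]. They obtained $\gamma_6\le0.12$ and $\gamma_7\le0.1$; evaluated precisely, their construction for $d=7$ gives about $0.078$. They asked what happens for $d=3,4,5$. To my knowledge, $1/6$ has remained the best upper bound for $\gamma_5$.

For large $d$, Alon, Krech and Szabó [2] proved $\gamma_d\ge\log_2(d+2)/2^{d+2}$. The upper bound $O(2^{-d/8})$ was proved in [4], and Alon [1] sharpened it to $2^{-(1/2-o(1))d}$. It is asked in [5] whether $\gamma_d=(1/2+o(1))^d$.

### Results

Throughout, let
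$$\beta=\prod_{k\ge1}(1-5^{-k})=0.7603\ldots$$
The only numerical estimate needed is $\beta>\frac45\bigl(1-\sum_{k\ge2}5^{-k}\bigr)=0.76$.

**Theorem 1.** We have
$$\gamma_5\le\frac12-\frac{9\beta}{20}<0.158<\frac16 .$$
Moreover,
$$\gamma_6\le\frac{13}{50}-\frac{69\beta}{320}<0.097\qquad\text{and}\qquad\gamma_7\le\frac{1-\beta}{4}<0.06 .$$

Together with [4], this shows that $\gamma_d<1/(d+1)$ for every $d\ge5$. The bound on $\gamma_5$ is the main new result. The bound on $\gamma_6$ also uses a new construction. The bound on $\gamma_7$ needs only ingredients already present in [5].

**Theorem 2.** For all $n\ge d\ge1$ we have $g(n,d)\le2d^2\,2^{n-d}$. Furthermore, as $d\to\infty$,
$$\gamma_d\le\Bigl(\frac{\ln2}{2}+o(1)\Bigr)\frac{d^2}{2^d}.$$

Since $\gamma_d\ge2^{-d}$, Theorem 2 gives $\gamma_d=(1/2+o(1))^d$. A revised version of a recent preprint of Pejić [9] also takes up the problem of hitting subcubes. I have not been able to check the bounds in that version, so I claim no priority for Theorem 2 where the two overlap.

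### The idea for $d=5$

As in [4, 5], we label the coordinates by vectors over a finite field. The paper [5] links two consecutive layers by one auxiliary vector, following Grebennikov and Marciano [6]. Its concluding remarks raise the possibility of linking three layers by two auxiliary vectors, and point out an obstacle: the middle layer must then be tested against each of the two vectors.

Performing all the tests, and taking every set that fails one, gives density about $0.218$, which is too large. Our observation is that many of the failing sets can be left out. Any square across the three layers that contains such a set also contains a set that we have kept. This brings the density below $1/6$.

## 2. Preliminaries

The first lemma is classical, and is also the obstruction used in [5].

**Lemma 3.** Let $2\le s\le5$. There is no list of seven vectors in $\mathbb F_5^s$ in which every $s$ vectors form a basis.

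*Proof.* After a change of basis, such a list would be the columns of a matrix $[I_s\mid A]$. The condition on the list says exactly that every square submatrix of $A$ is nonsingular. Then $[I_{7-s}\mid A^{\mathsf T}]$ gives such a list in dimension $7-s$. So it suffices to treat $s=2$ and $s=3$.

For $s=2$, the space $\mathbb F_5^2$ has only six one-dimensional subspaces.

For $s=3$, we would have a set $P$ of seven points in the projective plane of order $5$, no three collinear. A point of $P$ lies on six lines, and each of them must contain exactly one of the other six points. Hence every line meets $P$ in $0$ or $2$ points. The lines through a point outside $P$ then partition $P$ into pairs. This is impossible, as $7$ is odd. ∎

In Sections 2–4, let $V=\mathbb F_5^m$ with $m\ge4$, and let $v_1,\dots,v_n$ be independent uniformly random vectors of $V$. For $S\subseteq[n]$ write
$$\langle S\rangle=\operatorname{span}\{v_i:i\in S\}.$$
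Fix linearly independent $w_1,w_2\in V$, and let $W$ be their span. Call a subspace of $V$ **marked** if it contains exactly one of $w_1,w_2$. A *hyperplane* means a subspace of codimension one.

**Lemma 4.** As $m\to\infty$, the following probabilities have the stated limits.

| size of $S$ | $c$ | $\langle S\rangle$ has codimension $c$ | $\langle S\rangle$ has codimension $c$ and is marked |
|---|---|---|---|
| $m$ | $0$ | $\beta$ | $0$ |
| $m$ | $1$ | $5\beta/16$ | $\beta/10$ |
| $m-1$ | $1$ | $5\beta/4$ | $2\beta/5$ |
| $m-2$ | $2$ | $125\beta/96$ | $\beta/10$ |

*Proof.* For $a\le b$, a uniformly random $a\times b$ matrix over $\mathbb F_5$ has rank $a$ with probability $\prod_{k=b-a+1}^{b}(1-5^{-k})$. This gives the third column in rows one, three and four.

For row two, there are $(5^m-1)/4$ hyperplanes. The $m$ vectors span a given hyperplane with probability $5^{-m}\prod_{k=2}^m(1-5^{-k})$. The product of these two quantities tends to $\frac14\cdot\frac{5\beta}4$.

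Conditional on having codimension $c$, the space $\langle S\rangle$ is uniform among subspaces of that codimension. So it is distributed as the kernel of a uniformly random linear surjection $V\to\mathbb F_5^c$. A uniformly random linear map $V\to\mathbb F_5^c$ is surjective with probability $1-o(1)$, and it sends $w_1,w_2$ to independent uniform vectors. The conditional probability of being marked therefore tends to $2\cdot5^{-c}(1-5^{-c})$. This is $8/25$ for $c=1$ and $48/625$ for $c=2$, which gives the last column. ∎

**Lemma 5.** Let $d\ge5$. Suppose that whenever $4\le m\le n$ there is a random family $H_m$ of subsets of $[n]$, all of size $m-2$, $m-1$ or $m$, with the following properties.

1. $H_m$ always meets every $d$-cube whose bottom $B$ satisfies $2\le m-|B|\le5$.
2. For $j=0,1,2$, each set of size $m-j$ lies in $H_m$ with probability at most $p_j+\varepsilon_m$, where $\varepsilon_m\to0$ and $\varepsilon_m$ does not depend on $n$.

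Then $\gamma_d\le(p_0+p_1+p_2)/4$.

*Proof.* Let $H$ be the union of the $H_m$ over all multiples $m$ of $4$ with $4\le m\le n$. For a $d$-cube with bottom $B$, one of $|B|+2,\dots,|B|+5$ is such a multiple. So $H$ meets every $d$-cube.

As $n\to\infty$, each residue class of sizes modulo $4$ accounts for a proportion $1/4+o(1)$ of all subsets. Sets of size below $n/3$ account for a proportion $o(1)$. Hence the expected density of $H$ is at most $(p_0+p_1+p_2)/4+o(1)$, and some outcome has at most the expected density. ∎

## 3. Five-dimensional subcubes

Define $H_m$ as follows.

* A set $X$ of size $m-2$ belongs to $H_m$ **unless**
  * (X1) $\langle X\rangle+W=V$, or
  * (X2) $\langle X\rangle$ has dimension $m-2$ and is marked.
* A set $Y$ of size $m-1$ belongs to $H_m$ **if and only if** $\langle Y\rangle$ is a marked hyperplane.
* A set $Z$ of size $m$ belongs to $H_m$ **unless**
  * (Z1) $\langle Z\rangle=V$, or
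  * (Z2) $\langle Z\rangle$ is a marked hyperplane.

The next lemma holds for every choice of the vectors $v_i$.

**Lemma 6.** Let $|X|=m-2$ and let $Z=X\cup\{i,j\}$ have size $m$. Suppose that none of $X$, $X\cup\{i\}$, $X\cup\{j\}$, $Z$ lies in $H_m$. Then each of the following is a basis of $V$:

* the vectors of $X$ together with $w_1$ and $w_2$;
* the vectors of $X\cup\{i\}$, or of $X\cup\{j\}$, together with either one of $w_1,w_2$;
* the vectors of $Z$.

*Proof.* Each of (X1) and (X2) implies
$$\dim\langle X\rangle=m-2. \tag{1}$$
A marked hyperplane does not contain $W$, so each of (Z1) and (Z2) implies
$$\langle Z\rangle+W=V. \tag{2}$$

Suppose that (X2) holds. Then $\langle X\rangle+W$ is a hyperplane. By (2), one of $v_i,v_j$ lies outside it, say $v_i$. Put $Y=X\cup\{i\}$. Then $\langle Y\rangle$ is a hyperplane and $\langle Y\rangle+W=V$, so $\langle Y\rangle$ does not contain both $w_1$ and $w_2$. It contains one of them, because $\langle X\rangle$ does. Hence $Y\in H_m$, a contradiction.

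Suppose that (Z2) holds. By (1), one of $v_i,v_j$ lies outside $\langle X\rangle$, say $v_i$. Then $\langle X\cup\{i\}\rangle$ has dimension $m-1$, so it equals the marked hyperplane $\langle Z\rangle$. Hence $X\cup\{i\}\in H_m$, again a contradiction.

So (X1) and (Z1) hold. These are the first and third assertions.

Finally, let $Y$ be $X\cup\{i\}$ or $X\cup\{j\}$. By (Z1), $\langle Y\rangle$ is a hyperplane. By (X1), it does not contain both $w_1$ and $w_2$. Since $Y\notin H_m$, it does not contain exactly one of them. So it contains neither, which is the second assertion. ∎

*Proof of the bound on $\gamma_5$.* We check the two hypotheses of Lemma 5.

**Hitting.** Take a $5$-cube with bottom $B$ and directions $D$, where $s=m-|B|\in\{2,3,4,5\}$. Suppose that it misses $H_m$.

Since $0\le s-2$ and $s\le5$, every vertex of the cube of size $m-2$, $m-1$ or $m$ lies in a square of the kind in Lemma 6 that is contained in the cube. Consider the seven vectors
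$$v_i\ (i\in D),\qquad w_1,\qquad w_2 .$$
Any $s$ of them, together with the vectors of $B$, form a basis of $V$. Indeed, the three assertions of Lemma 6 cover the choices containing two, one and none of $w_1,w_2$ respectively. So $V/\langle B\rangle$ has dimension $s$, and the images of the seven vectors in it contradict Lemma 3.

**Density.** Condition (X1) says that $m-2$ independent uniform vectors form a basis of $V/W$, so its probability tends to $\beta$. It forces $\langle X\rangle\cap W=0$, so it is disjoint from (X2). Conditions (Z1) and (Z2) are also disjoint. By Lemma 4 we may take
$$p_2=1-\beta-\frac\beta{10},\qquad p_1=\frac{2\beta}5,\qquad p_0=1-\beta-\frac\beta{10}.$$
Lemma 5 now gives
$$\gamma_5\le\frac14\Bigl(2-\frac{9\beta}5\Bigr)=\frac12-\frac{9\beta}{20}<\frac12-\frac{9\cdot0.76}{20}=0.158 .\qquad∎$$

## 4. Dimensions six and seven

*Proof of the bound on $\gamma_6$.* Put $w=w_1$ and
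$$H_m=\{Y:|Y|=m-1,\ w\in\langle Y\rangle\}\ \cup\ \{Z:|Z|=m,\ w\notin\langle Z\rangle\}.$$
Unlike the construction in [5], this family leaves out many linearly dependent sets.

**Hitting.** Suppose that a $6$-cube with bottom $B$ and directions $D$ misses $H_m$, where $s=m-|B|\in\{2,3,4,5\}$. Let $Y\subset Z$ be vertices of the cube of sizes $m-1$ and $m$. Then $w\in\langle Z\rangle\setminus\langle Y\rangle$, so
$$\langle Z\rangle=\langle Y\rangle\oplus\mathbb F_5w. \tag{3}$$

Any two $s$-subsets of $D$ are joined by a sequence of single exchanges. By (3), all vertices of the cube of size $m$ therefore have the same span $U$.

If $I\subseteq D$ has size $s$ and $i\in I$, then (3) also shows that $v_i\notin\langle B\cup(I\setminus\{i\})\rangle$. So the vectors indexed by $I$ form a basis of $U/\langle B\rangle$, and this space has dimension $s$. By (3) once more, any $s-1$ of the vectors $v_i$ $(i\in D)$, together with $w$, span this space and hence form a basis of it. These seven vectors contradict Lemma 3.

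**Density.** A uniformly random subspace of codimension $c$ contains $w$ with probability $(5^{m-c}-1)/(5^m-1)$. This is at most $5^{-c}$, and it tends to $5^{-c}$ for fixed $c$. Lemma 4 gives
$$\Pr(Y\in H_m)\le\frac15\cdot\frac{5\beta}4+\frac1{25}\Bigl(1-\frac{5\beta}4\Bigr)+o(1)=\frac1{25}+\frac\beta5+o(1),$$
$$\Pr(Z\in H_m)\le1-\beta-\frac15\cdot\frac{5\beta}{16}+o(1)=1-\frac{17\beta}{16}+o(1).$$
By Lemma 5,
$$\gamma_6\le\frac14\Bigl(\frac{26}{25}-\frac{69\beta}{80}\Bigr)=\frac{13}{50}-\frac{69\beta}{320}<0.097 .\qquad∎$$

*Proof of the bound on $\gamma_7$.* Let $H_m$ consist of the $m$-sets whose vectors do not form a basis of $V$. Suppose that a $7$-cube with $2\le m-|B|\le5$ misses $H_m$. Then the vectors of its seven directions, taken modulo $\langle B\rangle$, contradict Lemma 3. Lemmas 4 and 5 give $\gamma_7\le(1-\beta)/4<0.06$. ∎

This completes the proof of Theorem 1.

## 5. Large dimensions

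We colour each vertex by a subspace. Every cube that avoids a small exceptional set receives $2^d$ different colours, and the number of colour patterns above a given bottom is bounded independently of $n$. We then select colours at random. Pejić [9] uses a similar random selection, with a union bound over boundedly many patterns, for Turán densities of hypergraph powers.

Write $\mu(R)=|R|/2^n$ for the density of a set of vertices $R$.

**Lemma 7.** Let $R$ be a set of coloured vertices of $Q_n$, and let $\mathcal Q$ be a family of $d$-cubes. Suppose that each $Q\in\mathcal Q$ is assigned a set $C(Q)$ of at least $N>0$ colours, all occurring on $Q\cap R$. Suppose also that, for each $B$, the cubes in $\mathcal Q$ with bottom $B$ give at most $2^E$ different sets $C(Q)$. Then some set of density at most
$$\mu(R)\,\frac{(E+d)\ln2}{N}+2^{-d}$$
meets every cube in $\mathcal Q$.

*Proof.* Put $p=(E+d)(\ln2)/N$. If $p\ge1$, take $R$. Otherwise select each colour independently with probability $p$, and take the vertices of $R$ whose colour is selected. Also take the bottom of each $Q\in\mathcal Q$ for which no colour of $C(Q)$ is selected.

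The resulting set meets every cube in $\mathcal Q$. A given $B$ is taken in the second step with probability at most $2^Ee^{-pN}=2^{-d}$. So the expected density is at most the stated bound. ∎

Now let $v_1,\dots,v_n$ be independent uniform vectors in $\mathbb F_2^{\,n+d}$. Let $U_k(S)\subseteq\mathbb F_2^k$ be the span of the vectors $v_i$ $(i\in S)$ truncated to their first $k$ coordinates. For $1\le h\le d$, define a colouring and an exceptional set by
$$c_h(S)=\bigl(|S|,\,U_{|S|+h}(S)\bigr),\qquad R_h=\{S:\dim U_{|S|+h-1}(S)<|S|\}.$$
A union bound over nontrivial linear relations gives
$$\Pr(S\in R_h)\le2^{|S|}\,2^{-(|S|+h-1)}=2^{1-h}. \tag{4}$$

**Lemma 8.**

(a) Suppose that distinct vertices $S,S'$ of a cube $Q$ satisfy $c_h(S)=c_h(S')$. Then $S$ has a neighbour in $Q\cap R_h$.

(b) Fix $B$ with $|B|\le n-d$, fix $0\le t\le d$, and put $a=|B|-\dim U_{|B|+t+h}(B)$. As $i_1,\dots,i_d$ range over distinct elements outside $B$, there are at most $2^{d(t+h+a)}$ possibilities for the map
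$$J\longmapsto c_h\bigl(B\cup\{i_j:j\in J\}\bigr)\qquad(J\subseteq[d],\ |J|\le t).$$

*Proof.* (a) The sets have the same size $r$. Choose $i\in S'\setminus S$. Then $S\cup\{i\}\in Q$, and $U_{r+h}(S\cup\{i\})=U_{r+h}(S)$ has dimension at most $r$. So $S\cup\{i\}\in R_h$.

(b) Put $k=|B|+t+h$. The quotient $\mathbb F_2^k/U_k(B)$ has $2^{t+h+a}$ elements. The images of $v_{i_1},\dots,v_{i_d}$ in it determine every space $U_k(B\cup\{i_j:j\in J\})$. When $|J|\le t$, truncating this space gives the required colour. ∎

*Proof of Theorem 2.* Call a $d$-cube *clean* if it misses $R_d$. By Lemma 8(a), $c_d$ is injective on every clean cube. The bottom $B$ of a clean cube is not in $R_d$, so Lemma 8(b) applies with $t=h=d$ and $a=0$. Thus the clean cubes with a given bottom have at most $2^{2d^2}$ colour patterns under $c_d$.

**The explicit bound.** Apply Lemma 7 to the clean cubes, with $R$ the whole vertex set, $N=2^d$ and $E=2d^2$. Then add $R_d$. By (4), some choice of the vectors gives
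$$\frac{g(n,d)}{2^n}\le\frac{(2d^2+d)\ln2+3}{2^d}.$$
For $d\ge3$ the numerator is at most $2d^2$. For $d\le2$ the claimed bound is trivial.

**The asymptotic bound.** Let $d$ be large, and put $h=\lceil4\log_2d\rceil$ and $t=\lceil d/2+d^{2/3}\rceil$. Let
$$R'=\{B:\ |B|\le n-d,\ \dim U_{|B|+t+h}(B)\le|B|-2\}.$$
A union bound over pairs of independent linear relations gives $\Pr(B\in R')\le2^{-2(t+h)}\le2^{-d}$. We take all of $R_d\cup R'$, which has expected density $O(2^{-d})$. The cubes not yet met are clean and have bottom outside $R'$. We split them into two classes.

*Cubes with $|Q\cap R_h|\ge2^d/d^2$.* The colour $c_d(S)$ determines whether $S\in R_h$. So for each bottom there are at most $2^{2d^2}$ possible sets $C(Q)=c_d(Q\cap R_h)$, each of size at least $2^d/d^2$. Lemma 7 with $R=R_h$ gives a set meeting all these cubes, of density at most
$$\mu(R_h)\cdot O(d^42^{-d})+2^{-d}.$$
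By (4) and the choice of $h$, the expectation of this bound is $O(2^{-d})$.

*Cubes with $|Q\cap R_h|<2^d/d^2$.* By Lemma 8(a), at most $2^d/d$ vertices of $Q$ share their $c_h$-colour with another vertex of $Q$. By Chebyshev's inequality, all but $o(2^d)$ vertices of $Q$ have size at most $|B|+t$. Hence
$$C(Q)=\{c_h(S):S\in Q,\ |S|\le|B|+t\}$$
has at least $(1-o(1))2^d$ elements. Since $B\notin R'$, Lemma 8(b) applies with $a\le1$, so we may take
$$E=d(t+h+1)=\bigl(\tfrac12+o(1)\bigr)d^2 .$$
Lemma 7, with $R$ the whole vertex set, gives a set of density at most $\bigl(\frac{\ln2}2+o(1)\bigr)d^22^{-d}$ meeting all these cubes.

The union of the three sets meets every $d$-cube, and all error terms are independent of $n$. Choosing vectors for which its density is at most the expectation completes the proof. ∎

## 6. What remains open

Whether $\gamma_d=1/(d+1)$ is now undecided only for $d=3$ and $d=4$; the constructions here do not settle these cases. For large $d$, the quantity $2^d\gamma_d$ lies between constant multiples of $\log d$ and $d^2$, and its true order is not determined here.
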